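# THE BIAS OF APPROXIMATE FUNCTIONAL DIFFERENCING IN LONGITUDINAL STUDIES

Claude

*Autonomous unpublished manuscript*

In a nonlinear longitudinal model, estimating each subject's effect from $T$ observations biases the score for the common parameter by order $1/T$. Approximate functional differencing estimates this bias within each subject, subtracts it, and repeats. Dhaene and Weidner conjectured that $q$ repetitions leave a bias of order $T^{-q-1}$. We prove the conjecture for smooth static and dynamic models with bounded effects, and we find the leading term. We then show that it fails for normal effects, even in the probit model for which it was proposed. For almost every normal effect distribution, with variance $\sigma^2$ say, the corrected integrated score has bias $T^{-1-1/\sigma^2+o(1)}$ for every $q>1/\sigma^2$. Finally, we show that tapering the initial score restores the conjectured order with no condition on the tails of the effects.

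**1. Introduction.**

1.1. *Theoretical background.* Since Neyman and Scott [15], it has been known that subject-specific effects can make likelihood estimators inconsistent. For linear random effects there is a simple remedy. Sun, Zhang and Tong [17] estimate the effect $\mathbf e_i$ by least squares within its cluster. They observe that $\tilde{\mathbf e}_i\tilde{\mathbf e}_i^{\mathrm T}$ overshoots $\mathbf e_i\mathbf e_i^{\mathrm T}$, on average, by the covariance matrix of the estimation error. They subtract an estimate of that matrix and pool the clusters. One subtraction suffices because the bias of a quadratic function does not depend on $\mathbf e_i$.

In a nonlinear model the bias does depend on the effect. The functional differencing of Bonhomme [3] removes it when exact moment conditions exist, but Chamberlain [5] shows that they need not exist. Hahn and Newey [9] and Arellano and Bonhomme [1] remove its leading term as $T\to\infty$. Higher-order corrections include the jackknife of Dhaene and Jochmans [6] and the orthogonal moments of Bonhomme, Jochmans and Weidner [4].

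Dhaene and Weidner [7] iterate the subtraction, evaluating the bias at each stage under a posterior distribution for the effect. Their method joins the two approaches above, since it tends to exact functional differencing as the number $q$ of iterations grows. Their Conjecture 1 states that, for fixed $q$, the biases of the score and of the resulting estimator are $O(T^{-q-1})$. They support it numerically in a probit model and expect it to hold generally under regularity conditions. Beyhum, Dhaene, Pakel and Weidner [2] study a related operator inversion for average effects. To our knowledge the conjecture has remained open, and we settle it here.

1.2. *Practical meaning.* A typical model for a binary response is

$$
(1.1)\qquad P(Y_t=1\mid Y_0,\dots,Y_{t-1})=F(x_t^{\mathrm T}\theta_1+\theta_2Y_{t-1}+z_t^{\mathrm T}\alpha),\qquad t=1,\dots,T,
$$

where $F$ is the normal or logistic distribution function and $\alpha$ is the subject's effect. The running example of [7], with equal numbers of untreated and treated periods, is the static model

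$$
(1.2)\qquad P(Y_t=1)=\Phi\{\alpha+\theta\,1(t>T/2)\},\qquad T\text{ even}.
$$

With $n$ subjects the standard error is of order $(nT)^{-1/2}$. The conjecture would therefore make the bias negligible whenever $n=o(T^{2q+1})$.

We find that this depends on the subjects whose responses almost never change. Each subtraction divides a subject's bias by the expected number of its *rarer* responses. For bounded effects that number is proportional to $T$. For normal effects it stays bounded for a fraction $T^{-1/\sigma^2+o(1)}$ of the subjects, and for them the subtraction does not improve the order of the bias.

Writing iterated corrections as powers of an operator goes back to work on the bootstrap; see Hall and Martin [10] and Koltchinskii [12]. Jiao and Han [11] study its limitations for nonsmooth functions of a binomial probability. Our local expansions are of the Laplace type (Tierney and Kadane [18]) and use the classical calculus of likelihood cumulants (McCullagh [14], Skovgaard [16]). The work here is to make these expansions survive repeated application of the operator, and to carry them out to the subjects with almost constant responses.

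Section 2 defines the procedure and its tapered version. Section 3 states the results, and Section 4 works out one case. The conditions and proofs are in the Appendix.

**2. Estimation procedure.** Consider one subject and suppress its covariates. As in [7], the response vector $Y$ takes finitely many values. Its probabilities are $f(y\mid\theta,\alpha)>0$, with $\theta$ in an open subset of $\mathbb R^p$ and $\alpha\in\mathbb R^d$. Put $\Lambda(\theta,\alpha)=\log f(Y\mid\theta,\alpha)$ and $\ell=\Lambda/T$. The true parameter is $\theta_0$. The true distribution $\pi_0$ of $\alpha$ is unknown and may depend on the covariates.

Choose a positive working density $\pi$, and let $p(y)=\int f(y\mid\theta,a)\pi(a)\,da$. Given $Y$, let $A$ have the posterior density $f(Y\mid\theta,\cdot)\pi/p(Y)$. Let $\hat\alpha$ maximize $\Lambda(\theta,\cdot)$. For a smooth weight $w\ge0$, the initial score is

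$$
(2.1)\qquad s^{(0)}(Y,\theta)=E\{w(A)\partial_\theta\ell(\theta,A)\mid Y\}
\quad\text{or}\quad
s^{(0)}(Y,\theta)=w(\hat\alpha)\partial_\theta\ell(\theta,\hat\alpha).
$$

If there is no unique maximizer, we set $\hat\alpha=\infty$ and take the second score to be zero. For $w\equiv1$ these are the *integrated* and *profile* scores of [7], both expressed per period. If $w$ has compact support, we call the score *tapered*.

The correction computes the bias as a function of the effect and subtracts its within-subject estimate:

$$
(2.2)\qquad b^{(q)}(\theta,\alpha)=E_{\theta,\alpha}\,s^{(q)}(Y,\theta),\qquad
s^{(q+1)}=s^{(q)}-E\{b^{(q)}(\theta,A)\mid Y\}.
$$

This is the recursion (16)–(17) of [7]. The estimator sets the sum of $s^{(q)}$ over the subjects to zero. Its population counterpart $\theta_*$ solves

$$
\Psi_q(\theta):=E\,s^{(q)}(Y,\theta)=0,
$$

where the expectation is under $(\theta_0,\pi_0)$ and includes the covariates.

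Define $Kg(\alpha)=E_{\theta,\alpha}\,g(A)$. This is the transition operator of a two-component Gibbs sampler, and it is self-adjoint in $L^2(\pi)$; see [8, 13]. From (2.2),

$$
(2.3)\qquad b^{(q)}=(I-K)^q\,b^{(0)}.
$$

**3. Asymptotic properties.** Let $\mathcal I=-E_{\theta,\alpha}\,\partial^2\ell$ be the information matrix, and set

$$
J=\mathcal I_{\alpha\alpha}^{-1},\qquad
H=\mathcal I_{\theta\theta}-\mathcal I_{\theta\alpha}J\mathcal I_{\alpha\theta},\qquad
\mathcal Gg=\pi^{-1}\nabla\cdot(\pi J\nabla g),
$$

where $\nabla$ acts on $\alpha$. Write $\beta_q=Tb^{(q)}$. Let $\bar H=E(wH)$ and $V=E(w^2H)$, evaluated at $\theta_0$ and averaged over $\pi_0$ and the covariates. A *local root* is a zero of $\Psi_q$ with $|\theta-\theta_0|\le M/T$, where $M$ is any sufficiently large constant. Throughout, $q$ is fixed and $T\to\infty$.

THEOREM 1. *Assume conditions (1)–(5) of the Appendix. For either score, $\beta_0$ and its $\alpha$-derivatives are $O(1)$, and*

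$$
(3.1)\qquad b^{(q)}=T^{-q-1}(-\mathcal G)^q\beta_0+O(T^{-q-2}),
$$

*uniformly on compact sets. Suppose also that the effects lie in a fixed compact set and that $\bar H^{-1}=O(1)$. Then a local root exists for large $T$, and every local root satisfies*

$$
(3.2)\qquad \Psi_q(\theta_0)=O(T^{-q-1}),\qquad \theta_*-\theta_0=O(T^{-q-1}).
$$

*If there are $n\to\infty$ i.i.d. subjects and $n=o(T^{2q+1})$, then*

$$
(3.3)\qquad V^{-1/2}(T/n)^{1/2}\sum_{i=1}^n s^{(q)}(Y_i,\theta_0)\xrightarrow{D}N(0,I_p).
$$

With $w\equiv1$, (3.2) is the conjecture. No smoothness of $\pi_0$ is needed, and the working density need not resemble $\pi_0$. Lemma A.3 verifies the conditions for model (1.1). The next theorem shows that boundedness of the effects cannot be relaxed even to normality.

THEOREM 2. *In model (1.2), let $w\equiv1$, $\pi=N(0,1)$, $\pi_0=N(\mu,\sigma^2)$, $\theta_0\ne0$ and $q\ge1$. Put $\gamma=1/\sigma^2$.*

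(a) *For either score, a local root exists for large $T$. Both $|\Psi_q(\theta_0)|$ and $|\theta_*-\theta_0|$ are at most $T^{-1-\min(q,\gamma)+o(1)}$, for every local root $\theta_*$.*

(b) *Suppose that $\gamma\notin\{2,3,\dots\}$ and $2\mu\ne\theta_0(\sigma^2-1)$. For the integrated score, every $q>\gamma$ and every local root,*

$$
|\Psi_q(\theta_0)|=T^{-1-\gamma+o(1)},\qquad |\theta_*-\theta_0|=T^{-1-\gamma+o(1)}.
$$

Roots that are not local are farther from $\theta_0$, so both assertions of the conjecture fail. When $\sigma>1$ they fail already at $q=1$. Some exceptional set is necessary in (b), because the integrated score is unbiased when $\pi_0=\pi$. We do not claim a lower bound on the exceptional set or for the profile score.

THEOREM 3. *Assume conditions (1)–(6), let either score be tapered, and let $\bar H^{-1}=O(1)$. Then $b^{(q)}=O(T^{-q-1})$ uniformly over $\alpha\in\mathbb R^d$. A local root exists for large $T$, and (3.2) and (3.3) hold with no further restriction on $\pi_0$.*

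**4. An example.** Take $\theta_0=\mu=\sigma=1$ in Theorem 2, with the integrated score. For every $q\ge2$, the proof gives

$$
(4.1)\qquad \theta_*-\theta_0\sim\frac{d_q}{e\bar H\,T^2\sqrt{2\log T}},\qquad
d_q=\sum_{j=2}^{q+1}(-1)^j\binom{q+1}{j}j^2\log j .
$$

The first constants are $d_2\approx-1.57$, $d_3\approx-0.73$ and $d_4\approx-0.48$. Corrections beyond the second change only the constant.

If $n\ge T^{3+\delta}$ for some $\delta>0$, the statistic in (3.3) has bounded variance and diverging mean for every $q\ge2$. The score test then rejects the true parameter with probability tending to one. With any nonzero taper, Theorem 3 makes the test valid for $n=o(T^{2q+1})$.

## APPENDIX

Bounds are uniform in the covariates. Unless stated otherwise, they are also uniform for $\vartheta=(\theta,\alpha)$ in compact sets. The positive constants $c$ and $C$ may change from line to line, and $\|\cdot\|_k$ is the $L^k$ norm under $P_\vartheta$.

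We use a size parameter $\nu\to\infty$ and put $\ell=\Lambda/\nu$. It equals $T$ except in the proof of Theorem 2. We write $O(\nu^{-\infty})$ for a quantity that is $O(\nu^{-N})$ for every $N$. We write $g=O_*(\rho)$ if $g$ and each of its $\alpha$-derivatives are $O(\rho)$. The symbol $\tilde A$ stands for $A$, and also for $\hat\alpha$ when the profile score is used.

The conditions are these:

(1) $\Lambda$ and $\log\pi$ are infinitely differentiable, and $\nabla\log\pi=O_*(1)$.

(2) Under $P_\vartheta$, every joint cumulant of derivatives of $\Lambda$ at $\vartheta$, including each mean, is $O(\nu)$. The supremum of each derivative over a compact set is $O(\nu)$ in every $L^k$.

(3) $J=O(1)$.

(4) $P_\vartheta(|\tilde A-\alpha|>\nu^{-1/4})=O(\nu^{-\infty})$.

(5) $s^{(0)}$ is continuous in $\theta$. Uniformly in $y$, $\partial_\theta\Lambda=O(T)$ and $E\{|\partial_\theta\Lambda(\theta,\tilde A)|^4\mid y\}=O(T^C)$.

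(6) For each compact set $\mathcal C$ and each $M$, $P_{\theta',\alpha}(\tilde A\in\mathcal C,\ |\tilde A-\alpha|>1)=O(T^{-\infty})$, uniformly over $\alpha\in\mathbb R^d$ and $|\theta'-\theta|\le M/T$. Here $\tilde A$ is computed at $\theta$.

Put $\Delta=\tilde A-\alpha$. Let $\chi=\chi(\Delta)\in[0,1]$ be a smooth, compactly supported cutoff that equals one near zero. A *monomial* is an expression

$$
U=\nu^{-j}a(\vartheta)\,\Delta^k\,Z_{(1)}\cdots Z_{(l)},
$$

where $a=O_*(1)$ is nonrandom, $k$ is a multi-index, and each $Z_{(i)}$ is a centered derivative of $\ell$ at $\vartheta$. Its *weight* is $2j+|k|+l$.

LEMMA A.1. *Assume (1)–(4), and let $U$ have weight $r$. For every $N$,*

$$E(\chi U)=O_*(\nu^{-\lceil r/2\rceil})+O(\nu^{-N}).$$

PROOF. Differentiating the cumulant generating function gives (see [16])

$$
\partial\operatorname{cum}(X_1,\dots,X_l)=\sum_i\operatorname{cum}(X_1,\dots,\partial X_i,\dots,X_l)+\operatorname{cum}(X_1,\dots,X_l,\partial\Lambda).
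$$

Hence all derivatives of the cumulants in (2) are $O(\nu)$. In particular, $J=O_*(1)$.

Suppose that $k=0$. The moment $E(Z_{(1)}\cdots Z_{(l)})$ is $\nu^{-l}$ times a sum of products of at most $\lfloor l/2\rfloor$ such cumulants. It is therefore $O_*(\nu^{-\lceil l/2\rceil})$. Inserting $\chi$ costs $O(\nu^{-\infty})$ by (4).

Now let $k\ne0$. By (2) and (4), a monomial of sufficiently large weight, or a Taylor remainder of sufficiently high order, contributes $O(\nu^{-N})$. We discard such terms. Write $Z=\nabla\ell(\vartheta)$. Expanding $\nabla\ell(\theta,\tilde A)$ about $\alpha$ gives

$$
\text{(A.1)}\qquad \Delta=J\{Z-\nabla\ell(\theta,\tilde A)\}+\text{monomials of weight at least }2.
$$

Write $U=\Delta_jU'$ and substitute (A.1) for the first factor. If $\tilde A=\hat\alpha$, the gradient vanishes. If $\tilde A=A$, integration by parts in the posterior gives

$$
\text{(A.2)}\qquad E\{\chi U'\,\nabla\ell(\theta,A)\mid Y\}
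=-\nu^{-1}E\{\nabla_\Delta(\chi U')+\chi U'\,\nabla\log\pi(A)\mid Y\}.
$$

The term containing $\nabla\chi$ has expectation $O(\nu^{-\infty})$, and we expand $\nabla\log\pi(A)$ about $\alpha$. Every monomial now present has either weight $r$ and lower degree in $\Delta$, or weight larger than $r$. After finitely many substitutions, only monomials with $k=0$ and weight at least $r$ remain. $\square$

Call a random variable $X$ *tame* if $E\{|X|^2;\ |\Delta|>\nu^{-1/4}\}=O(\nu^{-\infty})$. Put $\ell^*=\partial_\theta\ell-\mathcal I_{\theta\alpha}J\nabla\ell$, evaluated at $\vartheta$.

LEMMA A.2. *Assume (1)–(4).*

(a) *If $g=O_*(\nu^a)$ and $g(A)$ is tame, then $(K-I)g=\nu^{-1}\mathcal Gg+O_*(\nu^{a-2})$.*

(b) *If $w(\tilde A)\partial_\theta\ell(\theta,\tilde A)$ is tame, then $b^{(0)}=O_*(\nu^{-1})$ and $\|s^{(0)}-w(\alpha)\ell^*\|_2=O(\nu^{-1})$.*

PROOF. We first note an interpolation principle. Suppose that the $\alpha$-derivatives of $R$ of each order $r$ are $O(\nu^r)$. Suppose also that $R=O_*(\nu^{-b})+O(\nu^{-N})$ for every $N$, with $b\ge0$ fixed. Then $R=O_*(\nu^{-b})$. Indeed, on a ball the second summand $R_N$ satisfies

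$$\|R_N\|_{C^r}\le C\|R_N\|_\infty^{1/2}\|R_N\|_{C^{2r}}^{1/2}=O(\nu^{r-N/2}).$$

The derivative hypothesis holds for $E_\vartheta S(Y)$ whenever $\|S\|_2=O(1)$, because $\|\partial_\alpha^rf/f\|_2=O(\nu^r)$ by (2).

(a) Take $a=0$ and expand $g(A)$ about $\alpha$. Write $\doteq$ for equality up to $O_*(\nu^{-2})+O(\nu^{-N})$, with $N$ arbitrary. By Lemma A.1, monomials of weight at least three have expectation $\doteq0$. We omit $\chi$ and sum over repeated indices. Subscripts on $\ell$ denote $\alpha$-derivatives, and $Z_{ij}=\ell_{ij}+\mathcal I_{ij}$. From (A.1) and (A.2),

$$
E(\Delta_j\Delta_k)\doteq2J_{jk}/\nu,\qquad
E(Z_{ij}\Delta_j)\doteq J_{jk}E(Z_{ij}Z_k),\qquad
E\,\ell_i(\theta,A)\doteq-\nu^{-1}\partial_i\log\pi .
$$

Expand $\ell_i(\theta,A)$ in the last relation, and use the identity $\nu E(Z_{ij}Z_k)+E\ell_{ijk}=-\partial_k\mathcal I_{ij}$. This gives

$$\mathcal I_{ij}E\Delta_j\doteq\nu^{-1}(\partial_i\log\pi-J_{jk}\partial_k\mathcal I_{ij}),$$

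so that $E\Delta_j\doteq\nu^{-1}(J_{ji}\partial_i\log\pi+\partial_kJ_{jk})$. Thus $Kg-g\doteq\nu^{-1}\mathcal Gg$, and interpolation proves (a).

(b) Since $E\,\partial_\theta\ell=0$, the expansion of $w(\tilde A)\partial_\theta\ell(\theta,\tilde A)$ contains only monomials of positive weight. Lemma A.1 and interpolation give the first claim.

Lemma A.1 also gives $\|\chi\Delta\|_k=O(\nu^{-1/2})$. The terms of weight at least two are therefore $O(\nu^{-1})$ in $L^2$. The part of weight one is $w(\alpha)(\partial_\theta\ell-\mathcal I_{\theta\alpha}\Delta)$. Substituting (A.1), and using (A.2) with $U'=1$, gives the second claim. $\square$

LEMMA A.3. *Model (1.1), with or without the lag, satisfies (1)–(6) if the covariates are bounded, $T^{-1}\sum_tz_tz_t^{\mathrm T}\ge cI_d$, and $\pi$ is a fixed smooth positive density.*

PROOF. Conditions (1) and (3) are immediate. On compact sets, each derivative of $\Lambda$ is a sum of bounded functions of $(Y_{t-1},Y_t)$, and the transition probabilities are bounded below. A joint cumulant of summands therefore decays geometrically in the largest gap between their consecutive dates. Summing over the dates gives (2).

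For every $y$ and $t>0$,

$$
\text{(A.3)}\qquad P\{-\Lambda(\theta,\tilde A)>-\log p(y)+t\mid y\}\le e^{-t},
$$

provided $\tilde A$ is finite. Also $p(y)\ge e^{-CT}$, and $|\partial_\theta\Lambda|\le C(T+|\Lambda|)$ for all $\alpha$. These facts give the bounds in (5). The function $\Lambda$ is strictly concave in $\alpha$. It has a maximizer unless some $v\neq0$ satisfies $(2y_t-1)z_t^{\mathrm T}v\ge0$ for all $t$, a criterion that does not involve $\theta$. Hence the profile score is continuous in $\theta$. The integrated score is continuous by dominated convergence.

Let the data come from $(\theta',\alpha)$ as in (6). Let $\eta_t(a)$ be the index in (1.1) at $(\theta,a)$, and put $h=F'/\{F(1-F)\}$. Then

$$\nabla\Lambda(\theta,a)=\sum_tz_t\,h(\eta_t(a))\{Y_t-F(\eta_t(a))\}.$$

Center each $Y_t$ at its conditional mean, and apply Azuma's inequality on a grid of mesh $1/T$ in a fixed ball $\mathcal B$. With probability $1-O(T^{-\infty})$, uniformly in $\alpha\in\mathbb R^d$,

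$$
\frac{(\alpha-a)^{\mathrm T}}{|\alpha-a|}\nabla\Lambda(\theta,a)\ge cT\min(|\alpha-a|,1)-2T^{2/3}\qquad\text{for all }a\in\mathcal B\setminus\{\alpha\}.
$$

Moreover, $p(Y)\ge cT^{-d}\exp(\max_{\mathcal B}\Lambda)$, because $\Lambda$ is locally Lipschitz with constant $O(T)$.

Take $\mathcal B$ to contain the unit neighborhood of $\mathcal C$. If $a\in\mathcal C$ and $|a-\alpha|>1$, a step of length $1/2$ toward $\alpha$ raises $\Lambda$ by $cT$. This proves (6). If $\alpha\in\mathcal C$, then $\Lambda(\theta,a)\le\Lambda(\theta,\alpha)-cT^{1/2}$ on the sphere $|a-\alpha|=T^{-1/4}$, and by concavity also outside it. This proves (4). $\square$

We prove the two positive results first.

PROOF OF THEOREM 1. By (5) and (2.3), each $b^{(j)}$ is bounded on $\mathbb R^d$ by a power of $T$. Conditions (4) and (5) therefore supply the tameness required in Lemma A.2. By induction,

$$b^{(j)}=O_*(T^{-j-1}),\qquad b^{(j+1)}=-T^{-1}\mathcal Gb^{(j)}+O_*(T^{-j-3}).$$

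This proves (3.1). Together with (2.2) and Lemma A.2(b), it also gives

$$
\text{(A.4)}\qquad \|s^{(q)}-w(\alpha)\ell^*\|_2=O(T^{-1}).
$$

Let $\tau=\theta-\theta_0$, with $|\tau|\le M/T$. The log likelihood ratio is bounded by (5), so (2) gives

$$
\big\|f(Y\mid\theta_0,\alpha)/f(Y\mid\theta,\alpha)-1+\tau^{\mathrm T}\partial_\theta\Lambda\big\|_2=O(T|\tau|^2).
$$

Since $E(\ell^*\partial_\theta\Lambda^{\mathrm T})=H$ and $\|\ell^*\|_2=O(T^{-1/2})$, we obtain

$$
\text{(A.5)}\qquad E_{\theta_0,\alpha}\,s^{(q)}(Y,\theta)=b^{(q)}(\theta,\alpha)-w(\alpha)H(\theta_0,\alpha)\tau+O(T^{-1/2}|\tau|).
$$

Average over the effects and covariates. For large $M$ and $T$, the continuous map $\tau\mapsto\tau+\bar H^{-1}\Psi_q(\theta_0+\tau)$ sends the ball of radius $M/T$ into itself. Brouwer's theorem gives a root, and (A.5) gives (3.2).

By (A.4) and (3.2), $(T/n)^{1/2}\sum_i\{s_i^{(q)}-w(\alpha_i)\ell_i^*\}$ has variance $O(T^{-1})$ and mean $O(n^{1/2}T^{-q-1/2})$. The variables $T^{1/2}w(\alpha_i)\ell_i^*$ are centered, with covariance $V$ and bounded fourth moments. By the Cauchy–Schwarz inequality, $\bar H^{-1}=O(1)$ implies $V^{-1}=O(1)$. Lyapunov's theorem now gives (3.3). $\square$

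PROOF OF THEOREM 3. Let $\mathcal C_j$ be the closed $(j+1)$-neighborhood of the support of $w$. We claim that

$$E_{\theta',\alpha}|s^{(j)}(Y,\theta)|^2=O(T^{-\infty}),$$

uniformly for $\alpha\notin\mathcal C_j$ and $|\theta'-\theta|\le M/T$. For $j=0$ this follows from (5) and (6). If it holds for $j$, then $b^{(j)}$ is $O(T^{-\infty})$ outside $\mathcal C_j$ and $O(T^C)$ inside. Condition (6) and (2.2) then give the claim for $j+1$.

Effects outside $\mathcal C_q$ thus contribute $O(T^{-\infty})$ to all the means and variances above. On $\mathcal C_q$, the proof of Theorem 1 applies. $\square$

PROOF OF THEOREM 2. Replacing $(Y_t,\alpha,\theta)$ by $(1-Y_t,-\alpha,-\theta)$ if necessary, assume $\theta_0>0$. All estimates below are uniform for $\theta$ near $\theta_0$.

Put $m=T/2$, $\bar\Phi=1-\Phi$, $\varphi=\Phi'$, $\kappa=\varphi/\bar\Phi$ and $h=\varphi/(\Phi\bar\Phi)$. Let $\lambda(\alpha)=m\bar\Phi(\alpha)$, and let $\lambda_1$ and $h_1$ denote $\lambda$ and $h$ evaluated at $\alpha+\theta$. If $N_0$ and $N_1$ count the zeros in the two halves of the record, then

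$$
\text{(A.6)}\qquad \partial_\theta\Lambda=h_1(\lambda_1-N_1),\qquad
\partial_\alpha\Lambda=h(\lambda-N_0)+h_1(\lambda_1-N_1).
$$

Define $L$ by $\lambda(L)=1$, so that $L\sim\sqrt{2\log T}$ and $m\varphi(L)\sim L$. The function $\kappa(a)-a$ is positive and tends to zero as $a\to\infty$. It and all its derivatives are bounded on right half-lines. Since $\log\lambda=-\int_L^\alpha\kappa$, for $\alpha\ge0$ we have

$$
\text{(A.7)}\qquad L|\alpha-L|\le2|\log\lambda|,\qquad
\pi_0(d\alpha)=\{1+o(1)\}\frac{\pi_0(L)}{L}\,\lambda^{\gamma-1}e^{O(|\log\lambda|/L)}\,d\lambda .
$$

Here $\pi_0(L)=T^{-\gamma+o(1)}$ is the density at $L$. For fixed $\lambda$, $L(\alpha-L)\to-\log\lambda$.

The *reflection* $\alpha\mapsto-\alpha-\theta$ preserves the model if we also exchange zeros with ones and the two halves with each other. It changes $\pi$ to $N(-\theta,1)$. Steps 1 and 3 hold for either working density.

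*Step 1: local windows.* Let $\nu(\alpha)=\lambda(\alpha)$ for $\alpha\ge-\theta/2$, and extend $\nu$ by reflection. Around a center $\alpha_*$, measure both parameters in units of $1/\omega$, where $\omega=1+|\alpha_*|$. We claim that (1)–(4) hold in these units, uniformly over the centers, with size parameter $\nu=\nu(\alpha_*)\to\infty$.

By reflection, take $\alpha_*\ge-\theta/2$. In the new units, each derivative of the log likelihood of one response is $O(1)$ if the response is zero, and $O(\nu/m)$ otherwise. A zero has probability $O(\nu/m)$. Independence gives (2). The information about the effect is at least $m\varphi^2/(\omega^2\Phi\bar\Phi)\ge c\nu$, which gives (3). Condition (1) is clear.

By Bernstein's inequality, both counts are within $\nu^{2/3}$ of their means, except with probability $O(e^{-c\nu^{1/3}})$. On this event, consider the two points at rescaled distance $\nu^{-1/4}/2$ from the true effect. By (A.6), the slopes of the log likelihood and log posterior there point toward the truth and have size at least $c\nu^{3/4}$. Both functions are concave, so (4) holds with the bound $O(e^{-c\nu^{1/3}})$.

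*Step 2: the upper bound and the root.* Considering $x\le0$, $0<x\le2L$ and $x>2L$ separately gives

$$\varphi(x)/\Phi(x)\le CL|\log\Phi(x)|+1/T.$$

Hence $|\partial_\theta\Lambda|\le CL|\Lambda|+1$. Let $N_*$ be the count of the rarer response. Integrating over $[L,L+1]$ or its reflection gives $-\log p(Y)\le CL^2(1+N_*)$. By (A.3), $|Ts^{(0)}|\le CL^3(1+N_*)$. Thus $\|Ts^{(0)}\|_2\le CL^{10}$ wherever $\nu\le L^7$.

Where $\nu\ge L^7$, the exceptional probability in Step 1 is $O(T^{-\infty})$. All the variables needed in Lemma A.2 are then tame, and that lemma gives $\beta_q=O(\omega\nu^{-q})$ and $\|Ts^{(0)}\|_2=O(\omega\nu^{1/2})$. We combine the two regions, using $\sup|\beta_q|\le2^q\sup|\beta_0|$ and $\omega^2\nu=O(T)$. For all $\alpha\in\mathbb R$,

$$
\text{(A.8)}\qquad |\beta_q|\le L^C(1+\nu)^{-q},\qquad \|s^{(q)}\|_2\le CT^{-1/2}.
$$

Put $B_q(\theta)=T^{-1}\int\beta_q\,d\pi_0$, so that $B_q(\theta_0)=\Psi_q(\theta_0)$. By (A.7), its reflection and (A.8),

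$$|B_q|\le T^{-1-\min(q,\gamma)+o(1)}.$$

The responses are functions of latent normal variables. Therefore the $\chi^2$ divergence between $P_{\theta_0,\alpha}$ and $P_{\theta,\alpha}$ is at most $e^{m\tau^2}-1$, where $\tau=\theta-\theta_0$. By (A.8), the two expectations of $s^{(q)}(Y,\theta)$ differ by at most $C|\tau|$, for all $\alpha$ and $|\tau|\le M/T$. Dominated convergence in (A.5) gives

$$
\text{(A.9)}\qquad \Psi_q(\theta)=B_q(\theta)-\{\bar H+o(1)\}\tau
$$

uniformly on this interval. Here $\bar H>0$ does not depend on $T$. This proves (a) and reduces (b) to the asymptotics of $B_q$.

*Step 3: the operator in the tail.* Put $W=1+\lambda+|\log\lambda|+\max(-\alpha,0)$ and $N=N_0+N_1$. We claim that

$$
\text{(A.10)}\qquad E\{W(A)^k\mid Y\}\le C_k(1+N)^k,\qquad\text{and hence}\qquad KW^k\le C_k(1+\lambda)^k .
$$

By (A.6), the slope of the log posterior at $a\ge0$ is at least $\kappa(a)\{\lambda(a)-C_0(1+N)\}$. Suppose that some $a^*\ge0$ has $\lambda(a^*)=C_0(1+N)+k+1$. By concavity, $(a^*-A)_+$ is stochastically smaller than an exponential variable of rate $(k+1)\kappa(a^*)$. Also, $\lambda(A)\le\lambda(a^*)e^{\kappa(a^*)(a^*-A)}$. This bounds the moments of $\lambda(A)$ and $\max(-A,0)$.

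If there is no such $a^*$, then $N\ge cT$. The same bounds then follow from $\lambda\le m$, $p(Y)\ge e^{-CT}$ and the normal tails of $\pi$.

On $(0,2)$, the posterior density of $\lambda$ is a nondecreasing function times a factor in $[c,1]$. It is therefore bounded on $(0,1)$. This controls $|\log\lambda|$ and proves (A.10).

Say that $g=g_T$ has *order $a$* if $|g|\le CW^C$ on $\mathbb R$, and $g=O_*(\nu^a)$ in the windows with centers $\alpha_*\ge0$. Such a function satisfies

$$
\text{(A.11)}\qquad |g|\le C(1+|\log\lambda|)^C(1+\lambda)^a\qquad(\alpha\ge0).
$$

Orders add under multiplication. By (A.10) and Step 1, $g(A)$ is tame. Lemma A.2(a) therefore shows that *$I-K$ lowers the order by one*.

For fixed $\lambda$, $N_1\to0$ in probability and $N_0$ is asymptotically Poisson with mean $\lambda$. The posterior of $\lambda$ converges in total variation to the gamma law with shape $N_0+1$. This Poisson mixture of gamma laws is the law of $|z+\zeta|^2$, where $z\in\mathbb R^2$, $|z|^2=\lambda$ and $\zeta\sim N(0,I_2/2)$. If $|g_T|\le CW^C$ and $g_T\to g$ at each fixed $\lambda$, then (A.10) gives

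$$
\text{(A.12)}\qquad Kg_T(\lambda)\to K_0g(\lambda):=E\,g(|z+\zeta|^2).
$$

The limit is a linear model, in which an effect $z$ is estimated with additive error. As in [17], the quadratic $\lambda=|z|^2$ has constant bias: $K_0\lambda=\lambda+1$. We next isolate the part of the bias that this identity does not remove.

*Step 4: the surviving bias.* Let $K^+$ be the analogue of $K$ when $N_1$ is replaced by $1+\mathrm{Bin}(m-1,\lambda_1/m)$. It is the operator $K$ for the model with one fewer treated period and working density proportional to $\pi\lambda_1$. That density is log-concave, so Steps 1 and 3 show that $I-K^+$ also lowers the order by one.

Put $\psi=\lambda_1h_1$. By (A.6) and the size-bias identity for the binomial law,

$$\beta_0=K\psi-\lambda_1K^+h_1=-(I-K)\psi+\lambda_1(I-K^+)h_1 .$$

Define

$$\varepsilon=\psi(L)/L\sim e^{-\theta L-\theta^2/2},\qquad u=\psi/\varepsilon-L\lambda,\qquad v=L\{h_1-h_1(L)\}.$$

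Then

$$
\text{(A.13)}\qquad \frac{\beta_q}{\varepsilon}=-L(I-K)^{q+1}\lambda-(I-K)^{q+1}u+\frac1L(I-K)^q\Big\{\frac{\lambda_1}{\varepsilon}(I-K^+)v\Big\}.
$$

Write $\psi=\varepsilon L\lambda e^{D}$, so that $u=L\lambda(e^D-1)$ and $\lambda_1/\varepsilon=\lambda e^DL/h_1$. We have $D(L)=0$ and

$$D'(\alpha)=-\theta+\{\kappa(\alpha)-\alpha\}-(\varphi/\Phi)(\alpha+\theta).$$

All derivatives of $D$ and $h_1$ are bounded on right half-lines. By (A.7), $LD$ and $v$ are $O(|\log\lambda|)$ for $\alpha\ge0$. Their derivatives in a window are $O(L/\omega)=O(\log\nu)$. Hence, for every $\delta>0$:

- $\lambda$ has order $1$;
- $u$ and $\lambda_1/\varepsilon$ have order $1+\delta$;
- $v$ and $L(\alpha-L)$ have order $\delta$.

Moreover, $u\to\theta\lambda\log\lambda$ at each fixed $\lambda$.

The first term of (A.13) needs a further bound. Integrating the derivative of $\Phi\bar\Phi f$ over $\mathbb R$, with $\pi=\varphi$, gives

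$$E\{\lambda-N_0+(h_1/h)(\lambda_1-N_1)+2\lambda/m-1\mid Y\}=0,$$

where the functions are evaluated at $A$. The ratio $h_1/h$ is bounded and $1/m\le\varepsilon$, so $|K\lambda-\lambda-1|\le C\varepsilon W^C$. Thus $(I-K)^{q+1}\lambda$ is bounded by $C\varepsilon W^C$, and it also has order $-q$. Take a geometric mean of the two bounds with a small weight on the first, and note that $L\varepsilon^c\to0$ for every $c>0$. The first term of (A.13) then tends to zero and obeys (A.11) with $a=-q+\delta$.

Since $\delta$ is arbitrary, all three terms obey such a bound. By (A.12),

$$
\text{(A.14)}\qquad \beta_q/\varepsilon\to-\theta g_+,\qquad g_+=(I-K_0)^{q+1}(\lambda\log\lambda).
$$

For the left tail, use the reflected coordinates. The original score becomes $\partial_\theta\Lambda-\partial_\alpha\Lambda$, and integration by parts gives $E(\partial_\alpha\Lambda\mid Y)=E(A\mid Y)+\theta$. So $\beta_q$ now equals $\varepsilon$ times the right side of (A.13), minus

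$$L^{-1}(I-K)^qK\{L(\alpha-L)\}.$$

The orders listed above remain valid, and $L^2\varepsilon\to0$. Therefore

$$
\text{(A.15)}\qquad L\beta_q\to g_-=(I-K_0)^qK_0\log\lambda,
$$

again with the bound (A.11) for $a=-q+\delta$.

*Step 5: integration.* Let $R_+$ and $R_-$ be the integrals of $\beta_q$ against $\pi_0$ over $\alpha\ge0$ and $\alpha\le-\theta$, respectively. By (3.1), $TB_q=R_++R_-+O(T^{-q})$. Put $c_\pm(\gamma)=\int_0^\infty\lambda^{\gamma-1}g_\pm\,d\lambda$. Since $q>\gamma$, dominated convergence with (A.7), (A.14) and (A.15) gives

$$
\text{(A.16)}\qquad R_+=-\{\theta c_+(\gamma)+o(1)\}\frac{\varepsilon\,\pi_0(L)}{L},\qquad
R_-=\{c_-(\gamma)+o(1)\}\frac{\pi_0(-L-\theta)}{L^2}.
$$

To evaluate the constants, let $P_tg(\lambda)=E\,g(|z+t^{1/2}\zeta|^2)$, so that $K_0^j=P_j$. This is the planar heat semigroup, with generator one quarter of the Laplacian. The generator sends $|z|^2\log|z|^2$ to $\log|z|^2+2$, and $\log|z|^2$ is a multiple of the fundamental solution. Hence

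$$\partial_t^2P_t(\lambda\log\lambda)=\partial_tP_t\log\lambda=t^{-1}e^{-\lambda/t}.$$

The integral of the right side against $\lambda^{\gamma-1}d\lambda$ is $\Gamma(\gamma)t^{\gamma-1}$. Integrating in $t$ and taking differences gives

$$
c_+(\gamma)=\frac{\Gamma(\gamma)}{\gamma(\gamma+1)}\sum_{j=0}^{q+1}(-1)^j\binom{q+1}{j}j^{\gamma+1},\qquad
c_-(\gamma)=\frac{\Gamma(\gamma)}{\gamma}\sum_{j=0}^{q}(-1)^j\binom qj(j+1)^{\gamma}.
$$

If $\gamma$ is not an integer, both are nonzero by the mean value theorem for finite differences.

It remains to treat $\gamma=1$. Then $q\ge2$, $\mu\ne0$, and both constants vanish. Let $\xi$ be a smooth function equal to zero on $(-\infty,-1]$ and to one on $[0,\infty)$. By self-adjointness,

$$\int\xi\beta_q\,d\pi=\int\beta_{q-1}(I-K)\xi\,d\pi .$$

On $[-2,1]$ the second integrand is $O(T^{-q})$. Outside this interval it is $O(T^{-\infty})$, by (4), (A.8) and the fact that $A$ is stochastically increasing in $\alpha$. Thus $\int_0^\infty\beta_q\,d\pi=O(T^{-q})$.

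We may therefore replace $\pi_0$ in $R_+$ by $\pi_0-\{\pi_0(L)/\pi(L)\}\pi$, at a cost of $T^{-q+o(1)}$. This multiplies $\pi_0$ by $1-e^{-\mu(\alpha-L)}$. After multiplication by $L$, that factor tends to $-\mu\log\lambda$ and is bounded by $C|\log\lambda|e^{C|\log\lambda|/L}$. The same argument applies on the left, with the sign reversed.

Consequently, (A.16) holds with $c_\pm(\gamma)$ replaced by $\mp\mu c_\pm'(1)$ and with an extra factor $1/L$ on each right side. The numbers $c_+'(1)$ and $c_-'(1)$ are nonzero multiples of a difference of order $q+1$ of $t^2\log t$ and a difference of order $q$ of $t\log t$. Neither difference vanishes, again by the mean value theorem.

In all cases $|R_\pm|=T^{-\gamma+o(1)}$, and

$$\log|R_+/R_-|=L\{\gamma(\theta+2\mu)-\theta\}+O(\log L).$$

The coefficient of $L$ is nonzero because $2\mu\ne\theta(\sigma^2-1)$. One tail therefore dominates, and $|B_q|=T^{-1-\gamma+o(1)}$. With (A.9), this proves (b).

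For $\theta_0=\mu=\sigma=1$, the right tail dominates, $\varepsilon\pi_0(L)\sim2L/(eT)$ and $2c_+'(1)=d_q$. This gives (4.1). $\square$
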